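\documentclass[11pt]{scrartcl}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\mathds{1}}
\DeclareMathOperator{\osc}{osc}

\title{Full-measure badness of time-evolved and renormalized Gibbs measures on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We study images of finite-range Gibbs measures on $\Z^d$ under single-site kernels, such as independent spin flips, fuzzy maps and block-spin transformations. A guiding expectation of Dobrushin's restoration programme is that the bad configurations of such an image, the essential discontinuity points of its conditional probabilities, have measure zero.

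We show that this expectation is false. For $d\geq4$ and \emph{every} kernel that loses some but not all information about a spin, there is a periodic finite-range potential without hard-core constraints whose Gibbs measure is unique and finitely dependent, and whose image has bad configurations of full measure. For the Widom-Rowlinson spin-flip dynamics this holds at all large times, and for Ising spin flips on any prescribed compact interval of positive times. For decimation, majority rule and Kadanoff transformations it holds already in $d=3$. The proof uses a gauge theory whose flux lines can neither end nor move sideways. In the opposite direction, we prove that translation-invariant Gibbs measures of the soft-core Widom-Rowlinson model on $\Z^d$ remain almost surely Gibbs at all finite times, for all parameters.
\end{abstract}

\section{Introduction}

A Gibbs measure need not remain Gibbs when its spins are coarse-grained or exposed to noise. For renormalization maps this was analysed in \cite{EFS}. For stochastic time evolutions it was discovered in \cite{EFHR02}, where the low-temperature Ising model on $\Z^d$ is shown to lose the Gibbs property under independent spin flips. In both cases one exhibits a \emph{bad configuration}, at which the conditional probabilities of the transformed measure react to changes made arbitrarily far away.

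The configurations used in these proofs, the alternating one for example, are very untypical. Dobrushin and Shlosman therefore proposed a programme of Gibbsian restoration \cite{DS}. Its guiding idea, as summarized in \cite[Section 1.1]{EFHR10}, is that the bad configurations of a transformed Gibbs measure form a null set. A measure with this property is called \emph{almost surely Gibbs}, or almost Gibbs. The idea has been confirmed under monotonicity assumptions, which cover the decimated Ising model with or without noise \cite{FLR,KLR}; see \cite{ERV} for a survey. A weaker form of the programme asks only for an almost surely convergent potential \cite{MRV}. We do not address that form here.

Bad configurations of full measure are known in other settings. On trees they occur for time-evolved Ising and Potts models \cite{EEIK,BKS}, and Bergmann, Kissel and K\"ulske \cite{BKK} found them for the soft-core Widom-Rowlinson model at large repulsion and activity. They occur in mean field \cite{KL}. In Euclidean geometry they occur for Widom-Rowlinson models with a hard core \cite{JK,KK}, for deterministic maps with overlapping blocks \cite{LMV}, and for the joint measure of spins and disorder in the random-field Ising model \cite{K99}. None of these is the image of a lattice Gibbs measure with a finite potential under a single-site kernel, and we know of no published example of that kind. As noted in \cite{BKK}, the behaviour seen on trees had not been found for the soft-core model on the lattice either.

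Does full-measure badness need a tree-like geometry or a hard constraint, or can it arise from an ordinary finite-range Gibbs measure on $\Z^d$?

\subsection*{Results and some proof ideas}

Our main result, Theorem \ref{thm:main}, says that it can, and that in dimension $d\geq4$ no transformation is safe. There are two trivial kinds of kernels: those whose output ignores the input, and those whose output determines it. For every other kernel we construct a finite-range Gibbs measure whose image is bad at almost every configuration. The starting measure has no phase transition and is even finitely dependent. By Theorem \ref{thm:dynamics}, one starting measure works for a whole range of times under a spin-flip evolution. For the dynamics of \cite{BKK} this range consists of all large times, as it does on trees.

Let us explain the obstacle. Given the transformed configuration (the second layer), the original spins (the first layer) form a disordered system, and badness requires that this system has several states. For a typical second layer, the disorder is correlated with the true first layer. If the noise kernel is invertible, as it is at any finite time, a state with different local statistics pays a price of volume order. On a tree the boundary can pay this price, but on $\Z^d$ it cannot. For the soft-core Widom-Rowlinson model this observation and monotonicity prove almost sure Gibbsianness, which is our Theorem \ref{thm:good}.

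A counterexample should therefore have a second state which is locally different only near a thin set, and which nevertheless cannot be removed or pushed away from the origin. We obtain it as a flux line in a gauge theory. The first layer contains independent link bits and many noisy records of their fluxes. We arrange that the second layer reveals much about each flux and little about each link. The fluxes obey conservation laws, so that a vertical flux line cannot end, and can leave its position only by splitting into at least three lines.

Now take a typical second layer and falsify the flux records along the vertical axis, but only outside a large box. The falsified records force a flux line into the box. Inside the box the line contradicts the true records, but any detour contradicts at least three times as many. So the line passes through the origin and changes the conditional probability there. Away from the axis the line is locally a gauge transformation, which is why it costs nothing of volume order. The technical point is to retain this property although the links are partly observed. We do so by representing the link observations as a sparse random set of frozen links.

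The four-dimensional gauge theory is a Euclidean lattice version of the X-cube model of Vijay, Haah and Fu \cite{VHF}, see also \cite{SS}. Reading a posterior as a disordered system on the Nishimori line goes back to \cite{Sou}, and was done for the X-cube model in \cite{Song}. Our contour estimate is a variant of the decoding bound of \cite{DKLP}, adapted to falsified data and frozen links. Phase transitions created by noisy observations of an independent field appear in \cite{RvH}. There the phases are related by a symmetry of the observations, and so do not produce a discontinuity.

Subsection \ref{subsec:def} contains the definitions. The results on badness and goodness are stated in Subsections \ref{subsec:bad} and \ref{subsec:good}, and proved in Sections \ref{sec:bad} and \ref{sec:good}.

\section{Model and main results}

\subsection{Definitions and notation}\label{subsec:def}

\subsubsection{Gibbs measures and single-site kernels}

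Let $S$ and $S'$ be finite sets. We write $\Lambda\Subset\Z^d$ for finite subsets and $\partial\Lambda$ for the outer vertex boundary. A \emph{finite-range potential} is a family of real-valued functions $\Phi_A:S^A\to\mathbb R$, $A\Subset\Z^d$, which vanish when the diameter of $A$ is large. In particular there are no hard-core constraints. It is \emph{periodic} if it is invariant under a subgroup of translations of finite index. Its specification is
\[
\gamma_\Lambda(\omega_\Lambda|\zeta)\propto\exp\Big(-\sum_{A\cap\Lambda\neq\emptyset}\Phi_A(\omega_\Lambda\zeta_{\Lambda^c})\Big),
\]
and $\mu$ is a \emph{Gibbs measure} if $\mu\gamma_\Lambda=\mu$ for all $\Lambda\Subset\Z^d$. A measure is \emph{finitely dependent} if the spins in two sets are independent whenever the distance of the sets exceeds a fixed constant.

A \emph{kernel} is a stochastic matrix $T$ from $S$ to $S'$ with no zero column. Draw the first layer $\omega$ from $\mu$ and, given $\omega$, draw the spins $\eta_i$ of the second layer independently from $T(\omega_i,\cdot)$. The law of $\eta$ is denoted by $\mu T$. Block-spin transformations with disjoint blocks are included by taking for $S$ the set of configurations of a block.

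For a strictly positive probability vector $\alpha$ on $S$ and a map $\chi:S\to\{0,1\}$ put
\begin{equation}\label{eq:vartheta}
\vartheta_{\alpha,\chi}(T):=\sum_{y\in S'}\Big|\sum_{a\in S}\alpha(a)(-1)^{\chi(a)}T(a,y)\Big|\in[0,1].
\end{equation}

\begin{definition}
A kernel $T$ is \emph{informative} if its rows are not all equal, and \emph{lossy} if some column has two non-zero entries. It \emph{hides a bit} if $\vartheta_{\alpha,\chi}(T)=0$ for some $\alpha$ and $\chi$.
\end{definition}

\subsubsection{Time evolution, good and bad configurations}

Independent spin flips act through the kernels
\begin{equation}\label{eq:pt}
p_t(a,b)=\tfrac12(1+ab\,e^{-2t})\quad\text{for }a,b\in\{-1,1\},\qquad p_t(0,0)=1,
\end{equation}
with all other entries zero. On $S=\{-1,1\}$ we call this the \emph{Ising dynamics}. On $S=\{-1,0,1\}$, where $0$ is a hole, it is the \emph{Widom-Rowlinson dynamics} of \cite{KK,BKK}. We write $\mu_t:=\mu p_t$.

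Let $\nu$ be the law of a countable family of finite-valued spins which gives positive probability to all cylinders. For finite sets $\Lambda_0\subset\Lambda$ and a function $f$ of the spins in $\Lambda_0$, let
\begin{equation}\label{eq:osc}
\osc_\Lambda(\eta):=\sup_{\substack{\Delta\supset\Lambda\text{ finite}\\ \xi^1,\xi^2}}
\big|\nu(f|\eta_{\Lambda\setminus\Lambda_0}\xi^1_{\Delta\setminus\Lambda})-\nu(f|\eta_{\Lambda\setminus\Lambda_0}\xi^2_{\Delta\setminus\Lambda})\big|.
\end{equation}
This quantity is non-increasing in $\Lambda$.

\begin{definition}\label{def:bad}
A configuration $\eta$ is \emph{bad} for $\nu$ if $\inf_\Lambda\osc_\Lambda(\eta)>0$ for some $\Lambda_0$ and $f$, and \emph{good} otherwise. We call $\nu$ \emph{almost surely Gibbs} if $\nu$-almost every configuration is good.
\end{definition}

This is the notion used in \cite{BKK}. The conditional expectations in \eqref{eq:osc} are averages of the kernel for $\Lambda_0$ of any specification compatible with $\nu$. Hence every such specification is discontinuous at every bad configuration.

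\subsubsection{The two-layer gauge model}\label{subsub:gauge}

Let $d\in\{3,4\}$ and call direction $d$ \emph{vertical}. Bits are added in $\F$, and $\nabla_ig(x):=g(x)+g(x+e_i)$. For $x\in\Z^d$ and $I\subset\{1,\dots,d\}$, the \emph{face} $(x,I)$ has corners $x+\sum_{i\in J}e_i$, $J\subset I$. We call $x$ its base point.

For $d=4$, a link configuration $u$ consists of one bit $u_i(x)$ on each edge $(x,\{i\})$, $i\le3$, and two bits $v_1(x),v_2(x)$ on each vertical edge $(x,\{4\})$. With $v_3:=v_1+v_2$, its \emph{flux} $F=Du$ consists of the bits
\begin{equation}\label{eq:flux4}
F_0=\nabla_2\nabla_3u_1+\nabla_1\nabla_3u_2+\nabla_1\nabla_2u_3,\qquad
F_i=\nabla_4u_i+\nabla_iv_i\quad(i=1,2,3).
\end{equation}
We attach $F_0(x)$ to the face $(x,\{1,2,3\})$ and $F_i(x)$ to the face $(x,\{i,4\})$.

For $d=3$, a link configuration has one bit $u(x)$ on each vertex, and its flux is
\begin{equation}\label{eq:flux3}
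F_0=\nabla_1\nabla_2u,\qquad F_1=\nabla_3u,
\end{equation}
attached to the faces $(x,\{1,2\})$ and $(x,\{3\})$.

The positions of the link bits are called \emph{links} and form the set $\cE$. The faces carrying flux bits are called \emph{cells} and form the set $\cP$. Cells carrying $F_0$ are \emph{horizontal}. The flux of a cell depends only on links lying in that cell, and each link enters at most six fluxes.

The \emph{two-layer gauge model} consists of the following random variables.
\begin{itemize}
\item The pairs $(U_e,Y_e)_{e\in\cE}$ are i.i.d. Here $U_e$ is a bit, and $Y_e$ takes each value in a finite set with positive probability.
\item Given $(U,Y)$, the variables $(Z_p)_{p\in\cP}$ are independent, and $Z_p$ has law $Q_{(DU)_p}$. Here $Q_0,Q_1$ are strictly positive probability vectors on a finite set, and $Q_1=Q_0\circ\iota$ for an involution $\iota$ of that set.
\end{itemize}
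The second layer is $(Y,Z)$. We describe the quality of the observations by
\begin{equation}\label{eq:param}
\begin{gathered}
\theta(y):=\E\big[(-1)^{U_e}\,\big|\,Y_e=y\big],\qquad \bar\theta:=\E|\theta(Y_e)|,\\
\psi(s):=\sum_zQ_0(z)^{1-s}Q_1(z)^s,\qquad K:=\max_z\frac{Q_0(z)}{Q_1(z)}.
\end{gathered}
\end{equation}
Because of $\iota$, exchanging $Q_0$ and $Q_1$ changes neither $\psi$ nor $K$.

\subsection{Results: Badness}\label{subsec:bad}

\begin{theorem}\label{thm:main}
Let $T$ be an informative and lossy kernel, and let $d\geq4$. Then there is a periodic finite-range potential on $S^{\Z^d}$ with the following properties.
\begin{enumerate}
\item It has exactly one Gibbs measure $\mu$, and $\mu$ is finitely dependent.
\item The set of bad configurations for $\mu T$ has $\mu T$-measure one.
\end{enumerate}
If in addition $T$ hides a bit, the same holds for $d=3$.
\end{theorem}

Both assumptions are necessary. If $T$ is not informative, then $\mu T$ is a product measure. If $T$ is not lossy, each output $y$ has a single preimage $a(y)$, and $\mu T$ is Gibbs for the potential $\Phi(a(\eta))$ with the extra single-site terms $-\log T(a(\eta_i),\eta_i)$. So for $d\geq4$ a kernel either maps all finite-range Gibbs measures to Gibbs measures, or maps one of them to a measure that is bad almost everywhere.

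\begin{theorem}\label{thm:dynamics}
Let $d\geq4$ and $0<t_0<t_1<\infty$.
\begin{enumerate}
\item There is a periodic finite-range potential on $\{-1,0,1\}^{\Z^d}$ with a unique, finitely dependent Gibbs measure $\mu$ such that, under the Widom-Rowlinson dynamics, the bad configurations of $\mu_t$ have full measure for all $t\in[t_0,\infty]$.
\item There is such a potential on $\{-1,1\}^{\Z^d}$ for which, under the Ising dynamics, the bad configurations of $\mu_t$ have full measure for all $t\in[t_0,t_1]$.
\end{enumerate}
\end{theorem}

One cannot expect to reach $t_0=0$, in view of the short-time conservation of the Gibbs property \cite{LR}.

\begin{remark}[Renormalization]
Suppose that $T$ maps a block of at least two Ising spins to one Ising spin and commutes with the global spin flip. Then $T$ hides a bit. Indeed, take $\alpha$ uniform and $(-1)^\chi=\sigma_1\sigma_2$. The two inner sums in \eqref{eq:vartheta} are equal by symmetry and add up to zero. Thus decimation, majority rule and Kadanoff transformations produce full-measure badness in every $d\geq3$.
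\end{remark}

\begin{remark}[Translation invariance]\label{rem:group}
Merging the $r$ sites of a period cell into one site gives a translation-invariant potential with spin space $S^r$, transformed by the kernel $T^{\otimes r}$. Bad configurations stay bad, for two reasons. First, conditioning on $\Delta$ is an average of conditionings on any larger set. Second, a conditional expectation for $\Lambda_0$ is a ratio of two conditional expectations for any larger set $\Lambda_0'$, with a denominator that is bounded below uniformly in the conditioning. The theorems therefore also give counterexamples in the strictly translation-invariant setting.
\end{remark}

\subsubsection*{A decoding criterion for badness}

Both theorems follow by embedding the gauge model into the given spin space and applying the following result.

\begin{proposition}\label{prop:gauge}
There are absolute constants $\rho_*\in(0,1)$ and $\varepsilon_*>0$ with the following property. Consider a two-layer gauge model such that, for some $s\in(0,1]$,
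\begin{equation}\label{eq:condZ}
\psi(s)\le\rho_*,\qquad \psi(-s)\le\psi(s)^{-2},
\end{equation}
and such that
\begin{equation}\label{eq:condY}
2K^6\bar\theta\le\varepsilon_*\quad\text{if }d=4,\qquad \bar\theta=0\quad\text{if }d=3.
\end{equation}
Then $(Y,Z)$ is almost surely a bad configuration for its own law.
\end{proposition}

\begin{remark}
The simplest instance has three Ising spins $\sigma_x,\tau_x,\tau_x'$ at each $x\in\Z^3$ and the Hamiltonian
\[
-\beta\sum_x\big(\tau_x\,\sigma_x\sigma_{x+e_1}\sigma_{x+e_2}\sigma_{x+e_1+e_2}+\tau'_x\,\sigma_x\sigma_{x+e_3}\big).
\]
Take $\sigma=(-1)^U$, $Y$ constant and $Z=(\tau,\tau')$. Then $\psi(s)=\cosh((1-2s)\beta)/\cosh\beta$, and \eqref{eq:condZ} holds with $s=1/4$ for large $\beta$. So the marginal law of $(\tau,\tau')$ is bad almost everywhere.
\end{remark}

\begin{remark}
Our potentials are built for the purpose and contain many-body terms. The construction says nothing about $d=2$, or about the dynamics \eqref{eq:pt} at finite times in $d=3$. It also leaves open whether one lattice measure can be almost surely bad at all large times under the Ising dynamics.
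\end{remark}

\subsection{Results: Goodness}\label{subsec:good}

The soft-core Widom-Rowlinson model on $\{-1,0,1\}^{\Z^d}$ has the potential
\[
\Phi_{\{i,j\}}(\omega)=\beta\ind_{\{\omega_i\omega_j=-1\}}\quad(i\sim j),\qquad \Phi_{\{i\}}(\omega)=-h\omega_i-\omega_i^2\log\lambda .
\]
It can become non-Gibbs under time evolution \cite{KK}. On trees it can do so almost surely \cite{BKK}. On the lattice this never happens for translation-invariant states at finite times.

\begin{theorem}\label{thm:good}
Let $d\geq1$, $\beta,\lambda>0$ and $h\in\mathbb R$, and let $\mu$ be a translation-invariant Gibbs measure of the soft-core Widom-Rowlinson model on $\Z^d$. Then $\mu_t$ is almost surely Gibbs for every $t\in(0,\infty)$.
\end{theorem}

The kernel $p_t$ does not preserve the order $-1<0<1$, so this case is not covered by the monotone theory of \cite{FLR,KLR}.

\section{Proofs: Badness}\label{sec:bad}

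\subsection{Geometry of fluxes}

We identify a flux configuration with the set of cells on which it equals one, so that $+$ is the symmetric difference. For a box $B\subset\Z^d$, let $\cE_B$ and $\cP_B$ be the links and cells with all corners in $B$. Then $D$ maps $\F^{\cE_B}$ to $\F^{\cP_B}$.

A \emph{unit cube} is a face $(x,\{1,\dots,d\})$. It contains $14$ cells if $d=4$ and $6$ cells if $d=3$. Modulo two, the number of these cells which belong to $F$ is the value at $x$ of
\begin{equation}\label{eq:bianchi}
\begin{aligned}
&\nabla_4F_0+\nabla_2\nabla_3F_1+\nabla_1\nabla_3F_2+\nabla_1\nabla_2F_3&&(d=4),\\
&\nabla_3F_0+\nabla_1\nabla_2F_1&&(d=3).
\end{aligned}
\end{equation}
A set $F\subset\cP_B$ is \emph{closed in $B$} if \eqref{eq:bianchi} vanishes for each unit cube in $B$. Closedness in $\Z^d$ is defined in the same way.

Two cells are \emph{adjacent} if they lie in a common unit cube. A cell lies in at most four unit cubes, so it has at most $52$ neighbours. The cells of $F$ in one unit cube are mutually adjacent. Hence every connected component of a closed set is closed.

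Let $o$ be the horizontal cell with base point $0$, and let $\ell$ be the set of all its vertical translates. Each unit cube contains zero or two cells of $\ell$, so $\ell$ is closed.

\begin{lemma}\label{lem:closed}
\leavevmode
\begin{enumerate}
\item Let $B$ be a box with positive side lengths. A set $F\subset\cP_B$ is closed in $B$ if and only if $F=Du$ for some $u\in\F^{\cE_B}$.
\item If $\Gamma$ is finite and closed in $\Z^d$, then $|\Gamma|\geq4|\Gamma\cap\ell|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Inserting \eqref{eq:flux4} into \eqref{eq:bianchi} leaves $\nabla_1\nabla_2\nabla_3(v_1+v_2+v_3)=0$. The case $d=3$ is immediate.

Conversely, let $F$ be closed in $B$, and let $d=4$. On the bottom layer of $B$ put $u_2=u_3=0$ and solve $\nabla_2\nabla_3u_1=F_0$ by a double summation. Put $v_1=v_2=0$ everywhere, and define $u_i$ on the higher layers by $\nabla_4u_i=F_i$. Then $F+Du$ is closed, consists of horizontal cells, and has no cell in the bottom layer. By \eqref{eq:bianchi} it is empty. For $d=3$, solve $\nabla_1\nabla_2u=F_0$ on the bottom layer and extend by $\nabla_3u=F_1$.

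2. Fix $i<d$ and integers $c,z$, and sum \eqref{eq:bianchi} for $F=\Gamma$ over all $x$ with $x_i=c$ and $x_d=z$. Each term except the first contains a difference in a direction other than $i$ and $d$, so it sums to zero. Thus the number of horizontal cells of $\Gamma$ with $x_i=c$ at height $z$ has a parity that does not depend on $z$. Since $\Gamma$ is finite, this number is even.

In particular $\Gamma$ has an even number of horizontal cells at each height. It cannot have exactly two, since these would differ in some coordinate $i<d$. So it has none or at least four, while $\ell$ has exactly one.
\end{proof}

In the rest of this subsection $d=4$. Let $g=(g_1,g_2,g_3)$ be a triple of bit-valued functions on the vertices with $g_1+g_2+g_3=0$. The \emph{pure gauge} $\delta g$ is the link configuration
\[
u_i=\nabla_ig_i,\qquad v_i=\nabla_4g_i .
\]
Its value on a link depends only on $g$ at the two endpoints, and $D\delta g=0$ by \eqref{eq:flux4}.

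\begin{lemma}\label{lem:pure}
Let $C$ be a box, possibly with sides of length zero. If $u\in\F^{\cE_C}$ has $Du=0$ on $\cP_C$, then $u$ is a pure gauge on $\cE_C$.
\end{lemma}

\begin{proof}
Solve $\nabla_4g_i=v_i$ for $i=1,2$, put $g_3=g_1+g_2$, and add $\delta g$ to $u$. This reduces the claim to the case $v_1=v_2=0$. Then $F_i=0$ says that $u_i$ does not depend on $x_4$. Choose new functions $g_1,g_2,g_3$, independent of $x_4$, with $\nabla_ig_i=u_i$. It remains to make their sum $G$ vanish.

The condition $F_0=0$ reads $\nabla_1\nabla_2\nabla_3G=0$. Let $c$ be the lowest corner of $C$, and sum this identity over the horizontal cells between $c$ and $x$ at the height of $x$. We find that $G$ sums to zero over the eight points obtained from $x$ by replacing any subset of $x_1,x_2,x_3$ by the corresponding coordinates of $c$. Hence $G=b_1+b_2+b_3$, where $b_i$ depends neither on $x_i$ nor on $x_4$. The functions $g_i+b_i$ have sum zero and give $u$.
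\end{proof}

Call two links adjacent if their edges share a vertex. Each link has at most $18$ neighbours. The connected components of a set of links are its \emph{clusters}. A finite connected set $X$ of links is \emph{near} a set $\Gamma$ of cells if the smallest box containing $X$ contains a cell of $\Gamma$. For a finite set $R$ of links, let $R(\Gamma)$ be the union of those clusters of $R$ which are near $\Gamma$.

The next lemma produces a prescribed flux without touching the links in $R$, up to an error caused by nearby clusters only.

\begin{lemma}\label{lem:lift}
Let $B$ be a box with positive side lengths, let $\Gamma$ be closed in $B$ and let $R\subset\cE_B$. There is $\phi\in\F^{\cE_B}$ which vanishes on $R$ and satisfies $|D\phi+\Gamma|\le6|R(\Gamma)|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:closed} there is $\phi^0$ with $D\phi^0=\Gamma$. Let $X$ be a cluster of $R$ which is not near $\Gamma$. By Lemma \ref{lem:pure}, applied to the smallest box containing $X$, we have $\phi^0=\delta g^X$ on $X$ for some $g^X$.

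Different clusters have no vertex in common. We may therefore put $g=g^X$ on the vertices of each such $X$, and $g=0$ elsewhere. Then $\phi^0+\delta g$ has flux $\Gamma$ and vanishes on $R\setminus R(\Gamma)$. Let $\phi$ be obtained from it by setting the bits in $R(\Gamma)$ to zero. Each of these changes affects at most six cells.
\end{proof}

\subsection{Contour estimate for the first layer}

Let $B$ be a box with positive side lengths such that $o\in\cP_B$. Condition on $Y=y$ on $\cE_B$ and on $Z=z$ on $\cP_B\setminus\{o\}$. By Bayes' formula, the conditional law of $U$ on $\cE_B$ is
\begin{equation}\label{eq:post}
\pi_{y,z}(u)\propto w(Du)\prod_{e\in\cE_B}\big(1+(-1)^{u_e}\theta(y_e)\big),\qquad
w(F):=\prod_{p\in\cP_B\setminus\{o\}}Q_{F_p}(z_p).
\end{equation}
The conditional law of $Z_o$ is
\begin{equation}\label{eq:cond}
\pi_{y,z}\big((Du)_o=0\big)\,Q_0+\pi_{y,z}\big((Du)_o=1\big)\,Q_1 .
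\end{equation}
We fix $\varepsilon_*>0$ so small that
\begin{equation}\label{eq:epsstar}
\sum_{k\geq1}5(2k+1)^4(18^2\varepsilon_*)^k\le\log2 .
\end{equation}
We will use the standard fact that a graph of maximal degree $m$ has at most $m^{2k}$ connected sets of size $k$ containing a given vertex.

\begin{lemma}\label{lem:contour}
Assume \eqref{eq:condY}, and let $\Gamma$ be closed in $B$. There is a function $\Xi_\Gamma$ of $y$ alone, with $\E\,\Xi_\Gamma(Y)\le2^{|\Gamma|}$, such that for all $y$, $z$, all $F^*\subset\cP_B$ and all $s\in(0,1]$,
\begin{equation}\label{eq:contour}
\pi_{y,z}\big(\Gamma\subset Du+F^*\big)\le\Xi_\Gamma(y)\prod_{p\in\Gamma\setminus\{o\}}L_p^s,
\qquad L_p:=\frac{Q_{F_p^*+1}(z_p)}{Q_{F_p^*}(z_p)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $\theta_e=\theta(y_e)$, and choose a bit $\hat u_e$ with $(-1)^{\hat u_e}\theta_e=|\theta_e|$. Then
\[
1+(-1)^{u_e}\theta_e=(1-|\theta_e|)+2|\theta_e|\ind_{\{u_e=\hat u_e\}} .
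\]
Expanding the product in \eqref{eq:post} represents $\pi_{y,z}$ as the first marginal of the following law of a pair $(u,R)$, where $R\subset\cE_B$ is a set of frozen links:
\[
\pi(u,R)\propto w(Du)\prod_{e\in R}2|\theta_e|\ind_{\{u_e=\hat u_e\}}\prod_{e\notin R}(1-|\theta_e|).
\]
Given $u$, the links belong to $R$ independently, with probabilities at most $2|\theta_e|$. Hence, whatever $z$ is,
\begin{equation}\label{eq:sparse}
\pi(A\subset R)\le\prod_{e\in A}2|\theta_e|\qquad\text{for all }A\subset\cE_B .
\end{equation}
Given $R$, the law of $u$ is proportional to $w(Du)$ on the affine space $H_R=\{u:u=\hat u\text{ on }R\}$.

Let $d=4$. Fix $R$ and take $\phi$ from Lemma \ref{lem:lift}. The map $u\mapsto u+\phi$ is a bijection of $H_R$. The fluxes $D(u+\phi)$ and $Du+\Gamma$ differ in at most $6|R(\Gamma)|$ cells. So, if $\Gamma\subset Du+F^*$,
\[
w(Du)=w(Du+\Gamma)\prod_{p\in\Gamma\setminus\{o\}}L_p\le w\big(D(u+\phi)\big)\,K^{6|R(\Gamma)|}\prod_{p\in\Gamma\setminus\{o\}}L_p .
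\]
Sum over these $u\in H_R$. Since $x\le x^s$ for $x\in[0,1]$ and $K\geq1$, we obtain
\begin{equation}\label{eq:givenR}
\pi\big(\Gamma\subset Du+F^*\,\big|\,R\big)\le K^{6|R(\Gamma)|}\prod_{p\in\Gamma\setminus\{o\}}L_p^s .
\end{equation}
Let $\mathcal A$ be the family of subsets of $\cE_B$ all of whose clusters are near $\Gamma$, including the empty set. Then $R(\Gamma)\in\mathcal A$. Averaging \eqref{eq:givenR} and using \eqref{eq:sparse} gives \eqref{eq:contour} with
\[
\Xi_\Gamma(y):=\sum_{A\in\mathcal A}\prod_{e\in A}2K^6|\theta(y_e)| .
\]
The $Y_e$ are independent, so \eqref{eq:condY} yields
\[
\E\,\Xi_\Gamma(Y)\le\sum_{A\in\mathcal A}\varepsilon_*^{|A|}\le\prod_X\big(1+\varepsilon_*^{|X|}\big)\le\exp\Big(\sum_X\varepsilon_*^{|X|}\Big),
\]
where $X$ runs over the non-empty connected sets near $\Gamma$. If $|X|=k$, the smallest box containing $X$ has sides of length at most $k$. The base points of the links of $X$ are then within sup-distance $k$ of the base point of a cell of $\Gamma$. There are five links per base point, so there are at most $|\Gamma|\cdot5(2k+1)^4\cdot18^{2k}$ such sets $X$. By \eqref{eq:epsstar} the exponent is at most $|\Gamma|\log2$.

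For $d=3$ we have $\theta\equiv0$ and $R=\emptyset$. The same argument applies with any $\phi$ such that $D\phi=\Gamma$, and gives $\Xi_\Gamma=1$.
\end{proof}

\subsection{Forcing a flux line through the origin}

\begin{proof}[Proof of Proposition \ref{prop:gauge}]
Put $\rho_*:=(34\cdot52^2)^{-4}$ and $\rho:=\psi(s)$. Let $B_n=[-n,n]^d$. Fix $n\geq1$, and work in the box $B=B_m$ with $m=8n+4$.

We compare two sets of flux records. The first is $Z^0:=Z$. The second is falsified on the axis outside $B_n$:
\[
Z^1_p:=\begin{cases}\iota(Z_p)&\text{if }p\in\ell\setminus\cP_{B_n},\\ Z_p&\text{otherwise.}\end{cases}
\]
As reference fluxes we take $F^0:=DU$ and $F^1:=DU+\ell$, restricted to $\cP_B$. Both are closed in $B$, and they differ at $o$. We claim that
\begin{equation}\label{eq:claim}
\E\,\pi_{Y,Z^j}\big((Du)_o\neq F^j_o\big)\le\tfrac1{16}\qquad\text{for }j=0,1 .
\end{equation}

\emph{Step 1: Contours.} If $(Du)_o\neq F_o^j$, the component $\Gamma$ of $Du+F^j$ containing $o$ is connected and closed in $B$. Fix such a set $\Gamma$, and put
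\[
k:=|\Gamma\cap\ell\cap\cP_{B_n}|\in\{1,\dots,2n+1\}.
\]
We show that $|\Gamma|\geq4k$. If every unit cube containing a cell of $\Gamma$ lies in $B$, then $\Gamma$ is closed in $\Z^d$, and Lemma \ref{lem:closed} applies. Otherwise some cell of $\Gamma$ has a base point of sup-norm at least $m$. Adjacent cells have base points at sup-distance at most one, so $|\Gamma|\geq m\geq4k$.

\emph{Step 2: Averaging over the records.} Apply Lemma \ref{lem:contour} with $z=Z^j$ and $F^*=F^j$, and condition on $(U,Y)$. The factors $L_p$ are then independent. If $Z^j_p$ has law $Q_{F^j_p}$, then $L_p^s$ has mean $\psi(s)=\rho$. For $j=0$ this is the case at every cell. For $j=1$ it is the case off the axis. It is also the case on the axis outside $B_n$, where both the record and the reference have been flipped.

There remain, for $j=1$, the $k-1$ cells of $\Gamma\setminus\{o\}$ on the axis inside $B_n$. There $Z^1_p$ has law $Q_{F^1_p+1}$, and $L_p^s$ has mean $\psi(-s)\le\rho^{-2}$. In both cases, by Step 1,
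\[
\E\Big[\prod_{p\in\Gamma\setminus\{o\}}L_p^s\,\Big|\,U,Y\Big]\le\rho^{|\Gamma|-k}\rho^{-2k}\le\rho^{|\Gamma|/4}.
\]
Together with $\E\,\Xi_\Gamma(Y)\le2^{|\Gamma|}$, this bounds the left side of \eqref{eq:claim} by
\[
\sum_{\Gamma}\big(2\rho^{1/4}\big)^{|\Gamma|}\le\sum_{r\geq1}\big(2\cdot52^2\rho_*^{1/4}\big)^r=\sum_{r\geq1}17^{-r}=\tfrac1{16}.
\]

\emph{Step 3: Badness.} By \eqref{eq:claim} and Markov's inequality, with probability at least $1/2$ both posterior probabilities in \eqref{eq:claim} are at most $1/4$. On this event $\pi_{Y,Z^0}$ and $\pi_{Y,Z^1}$ give probabilities to $\{(Du)_o=1\}$ that differ by at least $1/2$.

Since $\psi(s)<1$, there is a value $z_*$ with $c:=\frac12|Q_0(z_*)-Q_1(z_*)|>0$. Take
\[
\Lambda_0=\{o\},\qquad f=\ind_{\{Z_o=z_*\}},\qquad \Lambda_n=\cE_{B_n}\cup\cP_{B_n},\qquad \Delta=\cE_B\cup\cP_B .
\]
The configurations $(Y,Z^0)$ and $(Y,Z^1)$ agree on $\Lambda_n$. So \eqref{eq:cond} shows that $\osc_{\Lambda_n}(Y,Z)\geq c$ with probability at least $1/2$. These events decrease in $n$, and the sets $\Lambda_n$ exhaust $\cE\cup\cP$. Hence $(Y,Z)$ is bad with probability at least $1/2$.

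The set of bad configurations is translation invariant. The field $(Y,Z)$ is a factor of an i.i.d.\ field and therefore ergodic. So the probability equals one.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:dynamics}}

We realize the gauge model with the given spins. A flux is recorded on many sites, which makes it easy to read. A link bit is stored as a parity of many sites, which makes it hard to read.

\begin{lemma}\label{lem:embed}
Let $\mathcal T$ be a compact set of kernels from $S$ to $S'$. Suppose there are $a,b\in S$ and $\alpha,\chi$ such that
\[
T(a,\cdot)\neq T(b,\cdot)\quad\text{and}\quad\vartheta_{\alpha,\chi}(T)<1\qquad\text{for all }T\in\mathcal T .
\]
Then for each $d\geq4$ there is a periodic finite-range potential with a unique, finitely dependent Gibbs measure $\mu$, such that the bad configurations of $\mu T$ have full measure for every $T\in\mathcal T$. If $\vartheta_{\alpha,\chi}$ vanishes on $\mathcal T$, this also holds for $d=3$.
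\end{lemma}

\begin{proof}
It suffices to treat $d\in\{3,4\}$. For larger $d$, place independent copies of the four-dimensional model on parallel copies of $\Z^4$. The conditional probabilities within one copy do not depend on the other copies.

\emph{The starting measure.} Let $M,N$ be integers to be chosen below. Assign $M$ \emph{link sites} to each link and $2N$ \emph{flux sites} to each cell. Each base point $x$ then owns the same number $r$ of sites, and we place them at $(rx_1+j,x_2,\dots,x_d)$, $0\le j<r$. This uses every site of $\Z^d$ exactly once.

Let $\alpha_0$ and $\alpha_1$ be the averages of the uniform law on $S$ with $\delta_a$ and $\delta_b$, respectively. We define $\mu$ in two steps. The spins at the link sites are i.i.d.\ with law $\alpha$, and $U_e$ is the sum modulo two of $\chi(\omega_i)$ over the $M$ sites of $e$. Given these spins, the spins at the flux sites are independent. The first $N$ sites of a cell $p$ have law $\alpha_{(DU)_p}$, and the other $N$ have law $\alpha_{(DU)_p+1}$. Clearly $\mu$ is finitely dependent.

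The potential has one term for each site $i$. For a link site it is $-\log\alpha(\omega_i)$. For a flux site it is minus the logarithm of the conditional probability of $\omega_i$ just described. This potential is real-valued, periodic and of finite range.

To identify its Gibbs measures, let $\Lambda\Subset\Z^d$. Form $\Lambda_1$ by adding to $\Lambda$ the link sites on which its flux sites depend. Form $\Lambda_2$ by adding to $\Lambda_1$ all flux sites which depend on a link site of $\Lambda_1$. The kernel $\gamma_{\Lambda_2}$ is the product of the probabilities belonging to the sites of $\Lambda_2$. Summing out the spins in $\Lambda_2\setminus\Lambda_1$ leaves the marginal of $\mu$ on $\Lambda_1$, for every boundary condition. A Gibbs measure exists by compactness, so $\mu$ is the unique one.

\emph{The second layer.} Let $T\in\mathcal T$. Let $Y_e$ and $Z_p$ be the tuples of second-layer spins at the sites of $e$ and of $p$. Put $q_f:=\alpha_fT$ for $f\in\F$. Then $(U,Y,Z)$ is a two-layer gauge model with
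\[
Q_f=q_f^{\otimes N}\otimes q_{f+1}^{\otimes N},
\]
and $\iota$ exchanges the two halves of a tuple. The vectors $q_0,q_1$ are strictly positive and distinct. By compactness their entries, and their distance, are bounded below uniformly on $\mathcal T$.

We have $\psi=\psi_1^N$, where $\psi_1$ corresponds to $N=1$. Uniformly on $\mathcal T$,
\[
\log\psi_1(s)=-Js+O(s^2),\qquad J:=\sum_y\big(q_0(y)-q_1(y)\big)\log\frac{q_0(y)}{q_1(y)},
\]
and $J$ is bounded away from zero. Fix $s\in(0,1]$ so small that $\psi_1(s)\le e^{-3Js/4}$ and $\psi_1(-s)\le e^{3Js/2}$ on $\mathcal T$. Then $\psi(-s)\le\psi(s)^{-2}$ for every $N$. Next fix $N$ so large that $\psi(s)\le\rho_*$ on $\mathcal T$. This gives \eqref{eq:condZ}, and $K$ is now bounded on $\mathcal T$ independently of $M$.

Finally, $(-1)^{U_e}$ is a product over $M$ independent sites, so
\[
\bar\theta=\sum_{y\in(S')^M}\big|\E\big[(-1)^{U_e}\ind_{\{Y_e=y\}}\big]\big|=\vartheta_{\alpha,\chi}(T)^M .
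\]
By compactness we can choose $M$ such that \eqref{eq:condY} holds on $\mathcal T$.

Proposition \ref{prop:gauge} now shows that $(Y,Z)$ is almost surely bad. Finite sets of links and cells correspond to finite sets of sites, and these exhaust $\Z^d$. So $\eta$ is almost surely bad for $\mu T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:embed} to $\mathcal T=\{T\}$. Since $T$ is informative, it has two different rows $a,b$. Since it is lossy, there are $c\neq c'$ and $y$ with $T(c,y)>0$ and $T(c',y)>0$. Take $\alpha$ uniform and $\chi=\ind_{\{c\}}$. The inner sum for this $y$ in \eqref{eq:vartheta} has terms of both signs, so $\vartheta_{\alpha,\chi}(T)<1$. For $d=3$, use instead a pair $\alpha,\chi$ with $\vartheta_{\alpha,\chi}(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dynamics}]
Take $\alpha$ uniform and $\chi=\ind_{\{1\}}$ in Lemma \ref{lem:embed}. For the Widom-Rowlinson dynamics, the set $\{p_t:t\in[t_0,\infty]\}$ is compact, the rows $0$ and $1$ differ, and $\vartheta_{\alpha,\chi}(p_t)=(1+2e^{-2t})/3<1$. For the Ising dynamics, the set $\{p_t:t\in[t_0,t_1]\}$ is compact, the two rows differ, and $\vartheta_{\alpha,\chi}(p_t)=e^{-2t}<1$.
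\end{proof}

\section{Proofs: Goodness}\label{sec:good}

The proof compares a boundary term with a volume term, in the spirit of \cite{AW} and of the arguments for monotone systems in \cite{FLR,KLR,RvH}. The volume term comes from the fact that the second layer determines the magnetization of the first.

\begin{proof}[Proof of Theorem \ref{thm:good}]
Given $\eta$ on $\Lambda$ and $\omega=\zeta$ outside $\Lambda$, the law of $\omega_\Lambda$ is
\[
\gamma^\eta_\Lambda(\omega_\Lambda|\zeta)\propto\gamma_\Lambda(\omega_\Lambda|\zeta)\prod_{i\in\Lambda}p_t(\omega_i,\eta_i).
\]
This law is supported on $\{|\omega_i|=|\eta_i|\text{ for all }i\in\Lambda\}$. Note that $-\ind_{\{\omega_i\omega_j=-1\}}=\frac12(\omega_i\omega_j-\omega_i^2\omega_j^2)$. So on the occupied sites of $\Lambda$ we have an Ising ferromagnet with coupling $\beta/2$ and fields
\[
h+\eta_i\operatorname{artanh}(e^{-2t})+\frac\beta2\sum_{j\sim i,\,j\notin\Lambda}\zeta_j .
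\]
By the FKG inequality it is stochastically increasing in $\zeta$. For $\Lambda\subset\Lambda'$, the marginal of $\gamma^\eta_{\Lambda'}$ on $\Lambda$ is a mixture of the laws $\gamma^\eta_\Lambda(\cdot|\zeta)$. Hence
\[
m_{\Lambda,i}(\eta):=\gamma^\eta_\Lambda(\omega_i|+)-\gamma^\eta_\Lambda(\omega_i|-)\geq0
\]
decreases as $\Lambda\uparrow\Z^d$. Its limit $m_i(\eta)$ is translation covariant.

\emph{Step 1: $m_i=0$ almost surely.} Let $\Lambda$ be a cube with $b_\Lambda$ boundary edges, let $\varepsilon>0$, and put
\[
G_\eta:=\Big\{\omega:\Big|\sum_{i\in\Lambda}(\eta_i-e^{-2t}\omega_i)\Big|>\varepsilon|\Lambda|\Big\}.
\]
Given $\omega$, the $\eta_i$ are independent with means $e^{-2t}\omega_i$. By Hoeffding's inequality, the event $\omega\in G_\eta$ has probability at most $2e^{-\varepsilon^2|\Lambda|/2}$ under the joint law of both layers.

The law of $\omega_\Lambda$ given $\eta_\Lambda$ is a mixture of the $\gamma^\eta_\Lambda(\cdot|\zeta)$, and any two of these differ by a factor of at most $e^{2\beta b_\Lambda}$. Therefore
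\[
\int\gamma^\eta_\Lambda(G_\eta|\pm)\,\mu_t(d\eta)\le2\exp\big(2\beta b_\Lambda-\varepsilon^2|\Lambda|/2\big),
\]
which tends to zero as the cube grows. For either boundary condition, the mean of $e^{-2t}\sum_{i\in\Lambda}\omega_i$ differs from $\sum_{i\in\Lambda}\eta_i$ by at most $\varepsilon|\Lambda|+2|\Lambda|\gamma^\eta_\Lambda(G_\eta|\pm)$. By translation invariance of $\mu_t$,
\[
e^{-2t}\mu_t(m_0)\le\frac{e^{-2t}}{|\Lambda|}\sum_{i\in\Lambda}\mu_t(m_{\Lambda,i})\le2\varepsilon+o(1).
\]
As $\varepsilon$ is arbitrary, almost every $\eta$ satisfies $m_i(\eta)=0$ for all $i$.

\emph{Step 2: Such an $\eta$ is good.} Fix $\Lambda_0\Subset\Z^d$. For a second-layer configuration $\eta'$ on $\Lambda_0$, let
\[
k(\eta'|\omega):=\sum_{\omega'_{\Lambda_0}}\gamma_{\Lambda_0}(\omega'_{\Lambda_0}|\omega)\prod_{i\in\Lambda_0}p_t(\omega_i',\eta_i')>0,
\qquad g(\omega):=\frac{k(\eta'|\omega)}{k(\eta_{\Lambda_0}|\omega)} .
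\]
The function $g$ depends only on $\omega_{\partial\Lambda_0}$. For $\Lambda_0\cup\partial\Lambda_0\subset\Lambda\subset\Delta$ and any $\xi$, the DLR equation for $\Lambda_0$ shows that
\begin{equation}\label{eq:ratio}
\frac{\mu_t(\eta'\,|\,\eta_{\Lambda\setminus\Lambda_0}\xi_{\Delta\setminus\Lambda})}{\mu_t(\eta_{\Lambda_0}\,|\,\eta_{\Lambda\setminus\Lambda_0}\xi_{\Delta\setminus\Lambda})}
\end{equation}
is the conditional expectation of $g(\omega)$ given the second layer $\eta_\Lambda\xi_{\Delta\setminus\Lambda}$. It is therefore a mixture of the numbers $\gamma^\eta_\Lambda(g|\zeta)$. A monotone coupling gives
\[
\big|\gamma^\eta_\Lambda(g|\zeta)-\gamma^\eta_\Lambda(g|+)\big|\le\|g\|_\infty\sum_{i\in\partial\Lambda_0}m_{\Lambda,i}(\eta),
\]
and the right side tends to zero as $\Lambda\uparrow\Z^d$. So the oscillation of \eqref{eq:ratio} over $\Delta$ and $\xi$ tends to zero for each $\eta'$. The conditional probabilities on $\Lambda_0$ are these bounded ratios divided by their sum, which is at least one. Hence $\osc_\Lambda(\eta)\to0$ for every $f$.
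\end{proof}

\end{document}
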